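\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\title[Rouquier blocks of Ariki-Koike algebras]{A short proof of the decomposition number formula for Rouquier blocks of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\mc}{{\boldsymbol a}}
\newcommand{\emp}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
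\newcommand{\h}{\mathcal{H}}
\newcommand{\hook}{\mathrm{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
Let $\h$ be an Ariki-Koike algebra. Lyle has expressed the graded decomposition number $[S^{\bla}:D^{\bmu}]_v$ as a sum of products of Littlewood-Richardson coefficients when $\bla$ and $\bmu$ lie in a Rouquier block of $\h$ and share a multicore. We give a short proof of her theorem. We show that putting rim hooks into the first component of $\bmu$ multiplies the canonical basis vector by a product of Schur functions, and the formula follows by induction on the level. We also recover her result in positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $\h=\h_{r,n}(q,\mathbf Q)$ be an Ariki-Koike algebra~\cite{AK} of quantum characteristic $e$ over a field of characteristic $p\ge0$. It has Specht modules $S^{\bla}$, labelled by the $r$-multipartitions of $n$, and simple modules $D^{\bmu}$, labelled by the Kleshchev multipartitions of $n$. When $p=0$, the graded decomposition numbers $[S^{\bla}:D^{\bmu}]_v$ are the coefficients $d_{\bla\bmu}(v)$ of the canonical basis of a Fock space~\cite{Ariki,BK}. They can therefore be computed recursively, but closed formulas are rare.

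The Rouquier blocks are a notable exception. For $r=1$, their canonical basis vectors were found by Leclerc and Miyachi~\cite{LM} and by Chuang and Tan~\cite{CT1}, and the same formula gives the decomposition numbers when the weight is less than $p$~\cite{CT2,JLM}. Lyle defined Rouquier blocks for all $r$ in~\cite{L1}, and in~\cite{L2} she extended the formula to pairs of multipartitions with a common multicore. The purpose of this paper is to give a simpler proof of that result.

We state the theorems now and define the notation in Section~\ref{S:Back}. Write $\la^k_i$ for the partition on runner $i$ of the abacus of the $k$th component of $\bla$. Put $\omega(\bla)=\sum_{k,i}(e-i+k-1)|\la^k_i|$ and
\begin{equation}\label{E:g}
g_{\bla\bmu}(v)=v^{\omega(\bla)-\omega(\bmu)}\sum\ \prod_{k=0}^{r-1}\prod_{i=0}^{e-1}
c^{\delta^k_i}_{\mu^k_i\gamma^k_i}\;c^{\delta^k_i}_{\alpha^k_i\beta^k_i\gamma^{k+1}_i}\;c^{\la^k_i}_{\beta^k_i(\alpha^k_{i+1})'}.
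\end{equation}
The sum is over all choices of the partitions $\alpha^k_i,\beta^k_i,\gamma^k_i,\delta^k_i$ occurring in the product, subject to $\gamma^0_i=\gamma^r_i=\emp$ for all $i$. The following three theorems are the main results of~\cite{L2}.

\begin{thmx}\label{T:A}
Let $\bla$ and $\bmu$ lie in the same Rouquier block and have the same multicore. If $\bmu$ is $e$-regular, then $d_{\bla\bmu}(v)=g_{\bla\bmu}(v)$.
\end{thmx}

\begin{thmx}\label{T:B}
Let $\bla$ and $\bmu$ be as in Theorem~\ref{T:A}, with $\bmu$ Kleshchev. If $p=0$, then $[S^{\bla}:D^{\bmu}]_v=g_{\bla\bmu}(v)$.
\end{thmx}

\begin{thmx}\label{T:C}
Let $\bla$ and $\bmu$ be as in Theorem~\ref{T:A}, with $\bmu$ Kleshchev. If $p>0$ and every component of $\bmu$ has $e$-weight less than $p$, then $[S^{\bla}:D^{\bmu}]_v=g_{\bla\bmu}(v)$.
\end{thmx}

In~\cite{L2}, Theorem~\ref{T:A} is proved by applying certain products $f^{(m,j)}$ of divided powers to the expression~\eqref{E:g}. This takes a long calculation with Littlewood-Richardson coefficients. It is followed by a triple induction, which starts from the theorem for $r=1$.

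We instead make the Fock space a module over a ring of symmetric functions. Then $f^{(m,j)}$ acts as multiplication by an elementary symmetric function in a single alphabet $Y^0_j$ (Proposition~\ref{P:Pieri}). Elementary symmetric functions generate all symmetric functions, so multiplication by any Schur function in $Y^0_j$ preserves bar-invariance, as long as we stay within Rouquier blocks. This produces the whole first component of $\bmu$ in one step (Proposition~\ref{P:Factor}), and one induction on $r$ finishes the proof. The sum~\eqref{E:g} is simply the expansion of the resulting product of Schur functions. The proof of Theorem~\ref{T:A} uses no result of~\cite{L2} and does not assume the case $r=1$.

Several of the ideas are taken from earlier work. The description of canonical basis vectors as products of Schur functions in sums of alphabets is due, for $r=1$, to Leclerc and Miyachi~\cite{LM}, and our argument extends their point of view to higher levels. Proposition~\ref{P:Pieri} is equivalent to the description of $f^{(m,j)}$ in~\cite[Section~3.2]{L2}, which has level one antecedents in~\cite{CT1,JLM,LM}. We prove it from the definitions, by stacking the $r$ abacuses and letting a bilinear form keep track of the powers of $v$. Adding one component at a time is Fayers' method~\cite{Fayers}, also used in~\cite{L2}. For Theorem~\ref{T:C} we follow~\cite{JLM,L2} in bounding a projective module from above by induction and from below by the adjustment matrix. As in~\cite{L2}, that step relies on the known case $r=1$ and on a general product formula for decomposition numbers.

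Section~\ref{S:Back} fixes notation and lists the results that we quote. In Section~\ref{SS:Coeffs} we identify the generating function of the $g_{\bla\bmu}(v)$, and in Section~\ref{SS:Ind} we compute the action of $f^{(m,j)}$. Theorems~\ref{T:A} and~\ref{T:B} are proved in Section~\ref{SS:Main} and Theorem~\ref{T:C} in Section~\ref{SS:p}. Section~\ref{SS:Open} comments on what remains open.

\section{Background and definitions}\label{S:Back}

Our conventions agree with those of~\cite{L2}. Fix $e\ge2$, $r\ge1$ and a multicharge $\mc=(a_0,\dots,a_{r-1})\in\{0,\dots,e-1\}^r$.

\subsection{Multipartitions and the abacus}

A multipartition is a tuple $\bla=(\la^{(0)},\dots,\la^{(r-1)})$ of partitions. We write $\hat\bla=(\la^{(1)},\dots,\la^{(r-1)})$, taken with the multicharge $\hat\mc=(a_1,\dots,a_{r-1})$. We call $\bla$ \emph{$e$-regular} if no component has $e$ equal non-zero parts.

The node in row $x$ and column $y$ of component $k$ has residue $a_k+y-x$ modulo $e$, and an $i$-node is a node of residue $i$. A node is \emph{above} the nodes in later rows of its own component and all nodes in later components. We write $\bla\sim\bmu$ if $\bla$ and $\bmu$ have the same multiset of residues, and call the equivalence classes \emph{blocks}. Of the dominance order $\trianglerighteq$ we need only that it is a partial order in which $\bmu\trianglerighteq\bla$ implies $|\mu^{(0)}|\ge|\la^{(0)}|$.

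Abacus $k$ of $\bla$ has beads at the positions $\la^{(k)}_x-x+a_k$ for $x\ge1$, and gaps at all other integers. For $0\le i\le e-1$, position $xe+i$ lies in \emph{row} $x$ of \emph{runner} $i$. Adding an $i$-node moves a bead from a position $b-1$ to a gap at $b\equiv i \pmod e$. Within a component, higher nodes correspond to larger $b$.

Read on its own, runner $i$ of abacus $k$ displays a partition $\la^k_i$. Sliding all beads back along their runners as far as possible gives the \emph{multicore} $\bar\bla$. A multipartition is determined by its multicore and the partitions $\la^k_i$, and the latter may be chosen freely. The $e$-weight of $\la^{(k)}$ is $\sum_i|\la^k_i|$, and we put $\hook(\bla)=\sum_{k,i}|\la^k_i|$. Adding an $e$-rim hook preserves the multicore, increases $\hook$ by one and adds one node of each residue. We write $\bla\approx\bmu$ if $\bar\bla=\bar\bmu$ and $\hook(\bla)=\hook(\bmu)$. Thus $\bla\approx\bmu$ if and only if $\bla\sim\bmu$ and $\bar\bla=\bar\bmu$.

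Let $\bb^k_i=\bb^k_i(\bla)$ be the last occupied row on runner $i$ of abacus $k$ of $\bar\bla$. On the corresponding runner of $\bla$,
\begin{equation}\label{E:range}
\text{beads lie in rows}\le\bb^k_i+|\la^k_i|,\qquad\text{gaps lie in rows}\ge\bb^k_i+1-|\la^k_i|.
\end{equation}

\subsection{Rouquier blocks}

Define
\[\slack(\bla)=\min\{\bb^k_i-\bb^k_{i-1}\mid 0\le k\le r-1,\ 1\le i\le e-1\}+1-\hook(\bla).\]
A block is a \emph{Rouquier block} if all its members have non-negative slack. Adding an $e$-rim hook lowers the slack by one. We write $\bmu^\circ=(\rho,\hat\bmu)$, where $\rho$ is the $e$-core of $\mu^{(0)}$. Part~(c) below is known from~\cite{CT2}.

\begin{lemma}\label{L:Rouq}
Let $\bmu$ lie in a Rouquier block, and let $w$ be the $e$-weight of $\mu^{(0)}$.
\begin{enumerate}
\item[(a)] Every $\btau\sim\bmu^\circ$ has $\slack(\btau)\ge w$.
\item[(b)] If $r>1$, then $\mu^{(0)}$ and $\hat\bmu$ lie in Rouquier blocks.
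\item[(c)] If $\bmu$ is $e$-regular, then $\mu^k_0=\emp$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding $w$ rim hooks to $\btau$ gives a member of the block of $\bmu$.

(b) Replacing $\mu^{(0)}$ or $\hat\bmu$ by another member of its block keeps us in the block of $\bmu$, and deleting components cannot lower the slack.

(c) Suppose $\mu^k_0\neq\emp$. Then runner $0$ of abacus $k$ has a gap in some row $x-1$ and a bead in row $x$, and $x\le\bb^k_0+|\mu^k_0|$. For $i\ge1$ we have $\bb^k_i-\bb^k_0\ge i(\hook(\bmu)-1)\ge\hook(\bmu)-1$. By~\eqref{E:range}, the gaps on runner $i$ lie in rows $\ge\bb^k_0+\hook(\bmu)-|\mu^k_i|\ge x$. So the gap at $(x-1)e$ is followed by $e$ consecutive beads, which give $e$ equal non-zero parts.
\end{proof}

\subsection{The Fock space representation}\label{SS:Fock}

The facts in this subsection can be found in~\cite[Sections~2 and~3]{Fayers}. The Fock space $\F=\F^{\mc}$ is a module for $\U=\U_v(\widehat{\mathfrak{sl}}_e)$ with $\mathbb Q(v)$-basis $\{\ket\bla\}$ indexed by the multipartitions. Its weight spaces are the spans of the blocks. The divided power $f_i^{(m)}$ sends $\ket\btau$ to a combination of the $\ket\bla$ obtained by adding $m$ nodes of residue $i$. The coefficient of $\ket\bla$ is the power of $v$ with exponent
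\begin{equation}\label{E:action}
\sum_{\mathfrak n\in\bla\setminus\btau}\bigl(\#\{\text{addable $i$-nodes of $\bla$ above }\mathfrak n\}-\#\{\text{removable $i$-nodes of $\btau$ above }\mathfrak n\}\bigr).
\end{equation}
As $\U$-modules, $\F^{\mc}=\F^{(a_0)}\otimes\F^{\hat\mc}$. Let $\F_{<t}$ be the span of the $\ket\bla$ with $|\la^{(0)}|<t$. All nodes above a node of component $0$ lie in component $0$. Hence, if $u$ is a product of divided powers adding $t$ nodes in total and $\sigma$ is a partition, then
\begin{equation}\label{E:top}
x\equiv\ket\sigma\otimes y\pmod{\F_{<|\sigma|}}\quad\Longrightarrow\quad ux\equiv(u\ket\sigma)\otimes y\pmod{\F_{<|\sigma|+t}}.
\end{equation}

Let $\LL$ be the $\Z[v]$-span of the $\ket\bla$. There is a bar involution on $\F$, semilinear with respect to $v\mapsto v^{-1}$, which commutes with every $f_i^{(m)}$. The canonical basis vector $G(\bmu)=\sum_{\bla}d_{\bla\bmu}(v)\ket\bla$ is the unique bar-invariant element of $\ket\bmu+v\LL$. We use the following properties.
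\begin{enumerate}
\item[(F1)] $d_{\bmu\bmu}(v)=1$, and $d_{\bla\bmu}(v)=0$ unless $\bla\sim\bmu$ and $\bmu\trianglerighteq\bla$. So the $G(\bmu)$ form a $\Z[v]$-basis of $\LL$, and those with $|\mu^{(0)}|<t$ span $\F_{<t}$.
\item[(F2)] $G(\emp,\hat\bmu)=\ket\emp\otimes G(\hat\bmu)$ \cite[Corollary~3.2]{Fayers}. If $r=1$, we read $G(\hat\bmu)$ as $1$.
\item[(F3)] If $r=1$ and $\rho$ is an $e$-core, then $\ket\rho=u\ket\emp$ for some product $u$ of divided powers. Indeed $\rho$ is alone in its block, so the ladder monomial of~\cite{LLT} has this property.
\end{enumerate}
The next lemma is implicit in Fayers' algorithm.

\begin{lemma}\label{L:Core}
If $\rho$ is an $e$-core, then $G(\rho,\hat\bmu)\equiv\ket\rho\otimes G(\hat\bmu)\pmod{\F_{<|\rho|}}$.
\end{lemma}

\begin{proof}
Take $u$ as in (F3) and put $x=uG(\emp,\hat\bmu)$. Then $x$ is bar-invariant. By (F2) and~\eqref{E:top}, it is congruent modulo $\F_{<|\rho|}$ to $\ket\rho\otimes G(\hat\bmu)$, which lies in $G(\rho,\hat\bmu)+v\LL$. Expand $x-G(\rho,\hat\bmu)$ in the canonical basis. By (F1), the coefficient of any $G(\btau)$ with $|\tau^{(0)}|\ge|\rho|$ lies in $v\Z[v]$. It is also bar-invariant, so it is zero.
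\end{proof}

The submodule $\MM=\MM^{\mc}$ generated by $\ket{\emp,\dots,\emp}$ is spanned by a subset of the canonical basis. The labels of this subset are the \emph{Kleshchev} multipartitions. They are $e$-regular, and by (F1),
\begin{equation}\label{E:Kl}
\btau\text{ is Kleshchev if and only if }\MM\text{ meets }\ket\btau+v\LL.
\end{equation}

\subsection{The Ariki-Koike algebra}\label{SS:AK}

Let $\h$ have quantum characteristic $e$ and parameters $Q_k=q^{a_k}$. When $r>1$ we take $q\neq1$, as the grading requires. See~\cite{Mathas} for background. As in~\cite{L2}, the Specht modules are the dual ones, so that the simple modules are labelled by the Kleshchev multipartitions defined above. For Kleshchev $\bmu$ put
\[P(\bmu)=\sum_{\bla}[S^{\bla}:D^{\bmu}]\,\ket\bla,\]
an element of the Fock space specialized at $v=1$. The results below are not used in the proof of Theorem~\ref{T:A}.
\begin{enumerate}
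\item[(H1)] The difference $[S^{\bla}:D^{\bmu}]_v-d_{\bla\bmu}(v)$ lies in $\N[v,v^{-1}]$, and is zero if $p=0$ \cite{Ariki}, \cite[Corollary~5.15 and Theorem~5.17]{BK}.
\item[(H2)] $[S^{\bmu}:D^{\bmu}]=1$, and $[S^{\bla}:D^{\bmu}]=0$ unless $\bla\sim\bmu$ and $\bmu\trianglerighteq\bla$ \cite{Mathas}.
\item[(H3)] $f_iP(\bmu)$ is an $\N$-linear combination of vectors $P(\btau)$. This expresses the fact that $i$-induction preserves projective modules~\cite{Ariki}.
\item[(H4)] If $\bmu$, $\mu^{(0)}$ and $\hat\bmu$ are Kleshchev and $|\la^{(0)}|=|\mu^{(0)}|$, then
\[[S^{\bla}:D^{\bmu}]=[S^{\la^{(0)}}:D^{\mu^{(0)}}]\,[S^{\hat\bla}:D^{\hat\bmu}].\]
This is the product formula of Shoji and Wada~\cite[Theorem~4.17]{SW}, transferred to $\h$ by the Schur functor; see also~\cite{BS}. With (H2), it says that $P(\bmu)\equiv P(\mu^{(0)})\otimes P(\hat\bmu)$ modulo $\F_{<|\mu^{(0)}|}$.
\item[(H5)] If $r=1$ and $\sigma$ is an $e$-regular partition of $e$-weight less than $p$ in a Rouquier block, then $P(\sigma)=G(\sigma)|_{v=1}$ \cite[Corollary~3.15]{JLM}.
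\end{enumerate}

\subsection{Schur functions and Littlewood-Richardson coefficients}\label{SS:Sym}

Let $\Sym$ be the ring of symmetric functions over $\Z$, with its basis of Schur functions $s_\alpha$~\cite[Chapter~I]{Mac}. It is generated by the elementary symmetric functions $s_{(1^m)}$. The Littlewood-Richardson coefficients are defined by $s_{\alpha_1}\cdots s_{\alpha_t}=\sum_\delta c^\delta_{\alpha_1\dots\alpha_t}s_\delta$.

Let $R=\Z[v]\otimes\Sym^{\otimes re}$. By an \emph{alphabet} $Z$ we mean a ring homomorphism $\Sym\to R$, written $f\mapsto f[Z]$. The inclusions of the $re$ tensor factors are alphabets $X^k_i$, for $0\le k\le r-1$ and $0\le i\le e-1$. The coproduct, the grading and the standard involution of $\Sym$ give new alphabets from old ones:
\begin{gather*}
s_\delta[Z_1+\dots+Z_t]=\sum_{\alpha_1,\dots,\alpha_t}c^\delta_{\alpha_1\dots\alpha_t}\,s_{\alpha_1}[Z_1]\cdots s_{\alpha_t}[Z_t],\\
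s_\alpha[vZ]=v^{|\alpha|}s_\alpha[Z],\qquad s_\alpha[Z']=s_{\alpha'}[Z].
\end{gather*}
Here $\alpha'$ is the conjugate partition. The zero alphabet kills $s_\alpha$ for all $\alpha\neq\emp$.

Put $s_{\bla}=\prod_{k,i}s_{\la^k_i}[X^k_i]$. We make $\LL$ into a free $R$-module, with a basis indexed by the multicores, by declaring that
\[\ket\bla=s_{\bla}\cdot\ket{\bar\bla}.\]
Given $\bmu$, let $\pi_{\bmu}:\LL\to R$ be the coordinate at $\ket{\bar\bmu}$. This map is $R$-linear, and $\pi_{\bmu}G(\bmu)=\sum_{\bla\approx\bmu}d_{\bla\bmu}(v)s_{\bla}$.

\section{Decomposition numbers}

\subsection{The coefficients $g_{\bla\bmu}(v)$}\label{SS:Coeffs}

Set $X^k_{-1}=0$ and $Y^r_i=0$, and define
\[Y^k_i=X^k_i+v(X^k_{i-1})'+vY^{k+1}_i=\sum_{l=k}^{r-1}v^{l-k}\bigl(X^l_i+v(X^l_{i-1})'\bigr).\]
For a multipartition $\bmu$, let
\[Q_{\bmu}=\prod_{k=0}^{r-1}\prod_{i=0}^{e-1}s_{\mu^k_i}[Y^k_i],\qquad \Phi_{\bmu}=\prod_{i=0}^{e-1}s_{\mu^0_i}[Y^0_i],\qquad\text{so that}\quad Q_{\bmu}=\Phi_{\bmu}Q_{\bmu^\circ}.\]

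\begin{lemma}\label{L:Expand}
If $\mu^k_0=\emp$ for all $k$, then $Q_{\bmu}=\sum_{\bla\approx\bmu}g_{\bla\bmu}(v)s_{\bla}$.
\end{lemma}

\begin{proof}
Counting degrees in the $X^k_i$ shows that $Q_{\bmu}$ is a combination of the $s_{\bla}$ with $\bla\approx\bmu$. Now give $s_{\bla}$ degree $\omega(\bla)$ and $v$ degree $-1$. Then $s_\alpha[Y^k_i]$ is homogeneous of degree $(e-i+k-1)|\alpha|$, so the coefficient of $s_{\bla}$ in $Q_{\bmu}$ is an integer multiple of $v^{\omega(\bla)-\omega(\bmu)}$. We may therefore put $v=1$. The definition of $Y^k_i$ then gives
\[s_{\mu^k_i}[Y^k_i]\,s_{\gamma^k_i}[Y^k_i]=\sum c^{\delta^k_i}_{\mu^k_i\gamma^k_i}\,c^{\delta^k_i}_{\alpha^k_i\beta^k_i\gamma^{k+1}_i}\;s_{(\alpha^k_i)'}[X^k_{i-1}]\;s_{\beta^k_i}[X^k_i]\;s_{\gamma^{k+1}_i}[Y^{k+1}_i],\]
summed over $\delta^k_i,\alpha^k_i,\beta^k_i,\gamma^{k+1}_i$. For each $i$, apply this for $k=0,\dots,r-1$ in turn, starting from $\gamma^0_i=\emp$. Only terms with $\gamma^r_i=\alpha^k_0=\emp$ survive. If we set $\alpha^k_e=\emp$, then the alphabet $X^k_i$ occurs in the factor $s_{\beta^k_i}s_{(\alpha^k_{i+1})'}$. So the coefficient of $s_{\bla}$ is the sum in~\eqref{E:g}, restricted to $\alpha^k_0=\alpha^k_e=\emp$ for all $k$.

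This restriction discards nothing. In a non-zero term of~\eqref{E:g} we have
\[\sum_k|\mu^k_i|=\sum_k\bigl(|\alpha^k_i|+|\beta^k_i|\bigr),\qquad |\la^k_i|=|\beta^k_i|+|\alpha^k_{i+1}|.\]
The first equation with $i=0$ gives $\alpha^k_0=\emp$. Summing both equations then gives $\sum_k|\alpha^k_e|=\hook(\bla)-\hook(\bmu)=0$.
\end{proof}

\begin{ex}
Take $r=2$ and $e=3$, and let $\mu^0_1=\mu^0_2=(1)$ with all other $\mu^k_i$ empty. Writing $x^k_i=s_{(1)}[X^k_i]$, we have
\[Q_{\bmu}=(x^0_1+vx^0_0+vx^1_1+v^2x^1_0)(x^0_2+vx^0_1+vx^1_2+v^2x^1_1).\]
The coefficient of $x^0_1x^1_1$ is $2v^2$, as found in~\cite[Section~3.1]{L2}.
\end{ex}

\subsection{Induction in the Fock space}\label{SS:Ind}

For $m\ge1$ and $1\le j\le e-1$, let
\[f^{(m,j)}=f_j^{(m)}\,\bigl(f^{(m)}_{j-1}\cdots f^{(m)}_1\bigr)\,\bigl(f^{(m)}_{j+1}\cdots f^{(m)}_{e-1}\bigr)\,f^{(m)}_0.\]
To compute its action on $\ket\btau$, we combine the $r$ abacuses into one. Cut from abacus $k$ a finite interval of rows, called \emph{window} $k$. Take it so large that, for every multipartition of size at most $|\btau|+me$, all rows up to and including its first row are full and all rows from its last row onwards are empty. Place the windows end to end in the order $r-1,\dots,1,0$, and number their rows by consecutive integers. A multipartition is then a tuple $(C_0,\dots,C_{e-1})$, where $C_i$ is the finite set of rows with a bead on runner $i$. The $i$-nodes above a given $i$-node are those in later rows.

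We identify sets of rows with their indicator functions, so that they can be added and subtracted. For a set $S$, let $S^+=\{x+1\mid x\in S\}$, and let $\kappa(S)$ be the sum over $x\in S$ of the label of the window containing $x$. The bilinear form $\ip ST=\sum_{x<y}S(x)T(y)$ satisfies
\begin{equation}\label{E:form}
\ip{S-S^+}{T}=|S^+\cap T|,\qquad\ip{T}{S^+-S}=|S\cap T|
\end{equation}
for all sets $S$ and $T$. In this notation, \eqref{E:action} reads as follows.
\begin{itemize}
\item For $i\ne0$, the terms produced by $f_i^{(m)}$ correspond to the $m$-subsets $N$ of $C_{i-1}\setminus C_i$. The runners $(C_{i-1},C_i)$ become $(C_{i-1}-N,\,C_i+N)$, and the exponent of $v$ is $\ip{N}{C_{i-1}-N-C_i}$.
\item The terms produced by $f_0^{(m)}$ correspond to the $m$-subsets $M$ of $C_{e-1}$ with $M^+\cap C_0=\emp$. The runners $(C_{e-1},C_0)$ become $(C_{e-1}-M,\,C_0+M^+)$, and the exponent is $\kappa(M)+\ip{M}{C_{e-1}-M}-\ip{M^+}{C_0}$.
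\end{itemize}
Indeed, a pair of consecutive positions on runners $i-1$ and $i$, lying above $\mathfrak n$, contributes to~\eqref{E:action} the number of beads remaining in the first position minus the number originally in the second. When $i=0$, the two brackets also count a spurious $-1$ at each later junction of windows, where an empty row meets a full one. There are $k$ junctions after a row of window $k$, and $\kappa(M)$ corrects for them.

\begin{proposition}\label{P:Pieri}
If $\slack(\btau)\ge m\ge1$ and $1\le j\le e-1$, then
\[f^{(m,j)}\ket\btau=s_{(1^m)}[Y^0_j]\cdot\ket\btau.\]
\end{proposition}

\begin{proof}
Let $\btau=(C_0,\dots,C_{e-1})$. By~\eqref{E:range}, if $x\in C_{i-1}$ and $y\notin C_i$ lie in the same window, then $y-x\ge m$. In particular $C_0\subseteq C_1\subseteq\dots\subseteq C_{e-1}$. Put $A=C_{j-1}$ and $B=C_j$.

\emph{The left-hand side.} Suppose that $f_0^{(m)}$ uses the set $M$. For $i=e-1,\dots,j+1$ in turn, $f_i^{(m)}$ meets the runners $(C_{i-1},\,C_i-M)$. Since $C_{i-1}\subseteq C_i$, only beads in the rows $M$ can move. So we need $M\subseteq C_{i-1}$, the result is $(C_{i-1}-M,\,C_i)$, and the exponent is $\ip{M}{C_{i-1}-C_i}$. Likewise, for $i=1,\dots,j-1$ in turn, $f^{(m)}_i$ meets $(C_{i-1}+M^+,\,C_i)$. We need $M^+\cap C_i=\emp$, the result is $(C_{i-1},\,C_i+M^+)$, and the exponent is $\ip{M^+}{C_{i-1}-C_i}$.

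At this point runners $j-1$ and $j$ are $(A+M^+,\,B-M)$, and all other runners are as in $\btau$. The exponents telescope to $\kappa(M)+\ip{M}{B-M}-\ip{M^+}{A}$. Finally, $f_j^{(m)}$ uses a set $N$. So the terms of $f^{(m,j)}\ket\btau$ correspond to the pairs $(M,N)$ of $m$-sets such that
\begin{equation}\label{E:MN}
M\subseteq B,\qquad M^+\cap A=\emp,\qquad A+M^+-N\text{ and }B-M+N\text{ are sets}.
\end{equation}
The last two sets are the new runners $j-1$ and $j$, and the total exponent is
\begin{equation}\label{E:exp}
\kappa(M)+\ip{M-N}{B-M}+\ip{N-M^+}{A}+\ip{N}{M^+-N}.
\end{equation}

\emph{The right-hand side.} We have
\[s_{(1^m)}[Y^0_j]=\sum\ \prod_{k=0}^{r-1}v^{(k+1)h_k+kl_k}\,s_{(h_k)}[X^k_{j-1}]\,s_{(1^{l_k})}[X^k_j],\]
summed over non-negative integers with $\sum_k(h_k+l_k)=m$. By Pieri's rules, multiplication by $s_{(h)}$ moves $h$ distinct gaps one row back, and multiplication by $s_{(1^l)}$ moves $l$ distinct beads one row forward, in all possible ways. So the terms of the right-hand side correspond to the pairs $(H,V)$ of sets with $|H|+|V|=m$ such that
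\begin{equation}\label{E:HV}
V\subseteq B,\qquad H^+\cap A=\emp,\qquad A+H^+-H\text{ and }B-V+V^+\text{ are sets}.
\end{equation}
Again the last two sets are the new runners. The exponent is $\kappa(H)+\kappa(V)+|H|$.

\emph{Comparison.} We claim that $M=H+V$, $N=H+V^+$ defines a bijection from~\eqref{E:HV} to~\eqref{E:MN}. These equations give
\begin{equation}\label{E:diff}
M^+-N=H^+-H,\qquad M-N=V-V^+,
\end{equation}
so the map is injective and corresponding pairs give the same new runners.

In a given window, let $x$ be the last row in $A$ and $y$ the first row not in $B$. Call a row $z$ a \emph{cut} if $x\le z\le y$. Each window has at least $m+1$ cuts. Within the window, all rows before a cut lie in $B$, and no row after a cut lies in $A$.

Let $(H,V)$ satisfy~\eqref{E:HV}, and suppose that $H$ and $V$ have $h$ and $l$ elements in this window. The last bead of $A$ advances at most $h$ rows and the first gap of $B$ retreats at most $l$ rows. So these elements of $H$ are less than $x+h$, and those of $V$ are at least $y-l\ge x+h$. As $x+h$ is a cut, $H$ is contained in $B$ and disjoint from both $V$ and $V^+$, while $V^+\cap A=\emp$. Hence $(M,N)$ satisfies~\eqref{E:MN}.

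Conversely, let $(M,N)$ satisfy~\eqref{E:MN}. Since $|N|=m$, we can choose in each window a cut not in $N$. Let $H$ consist of the elements of $M$ that precede the cut in their window, and put $V=M-H$. An element of $N$ before the cut lies in $B$, hence in $M$, hence in $H$. An element of $N$ after the cut is not in $A$, so it lies in $M^+$, hence in $V^+$. Thus $N\subseteq H\cup V^+$, and comparing sizes gives $N=H+V^+$. Now~\eqref{E:HV} follows from~\eqref{E:MN} and~\eqref{E:diff}, and the claim is proved.

By~\eqref{E:form} and~\eqref{E:diff}, the exponent~\eqref{E:exp} equals
\[\kappa(M)+|V^+\cap(B-M)|+|H^+\cap A|+|H\cap N|.\]
The second term vanishes because $V^+\subseteq N$ and $N$ is disjoint from $B-M$. The third vanishes by~\eqref{E:HV}, and the fourth is $|H|$. So the exponents on the two sides agree.
\end{proof}

Each multipartition produced in Proposition~\ref{P:Pieri} has slack equal to $\slack(\btau)-m$. We may therefore iterate: if $m_1+\dots+m_t\le\slack(\btau)$, then
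\begin{equation}\label{E:iterate}
f^{(m_1,j_1)}\cdots f^{(m_t,j_t)}\ket\btau=s_{(1^{m_1})}[Y^0_{j_1}]\cdots s_{(1^{m_t})}[Y^0_{j_t}]\cdot\ket\btau.
\end{equation}

\subsection{Proof of the main results}\label{SS:Main}

\begin{proposition}\label{P:Factor}
Let $\bmu$ lie in a Rouquier block, with $\mu^0_0=\emp$. There is an integer linear combination $u$ of products of the $f^{(m,j)}$ such that $u\ket\btau=\Phi_{\bmu}\cdot\ket\btau$ for all $\btau\sim\bmu^\circ$. Moreover,
\[G(\bmu)=uG(\bmu^\circ)=\Phi_{\bmu}\cdot G(\bmu^\circ).\]
\end{proposition}

\begin{proof}
Let $w$ be the $e$-weight of $\mu^{(0)}$. Write $\Phi_{\bmu}$ as an integer combination of products of the $s_{(1^m)}[Y^0_j]$ with $j\ge1$, each of total degree $w$. Replace each $s_{(1^m)}[Y^0_j]$ by $f^{(m,j)}$, taking the factors in any order, and call the result $u$. The first assertion follows from Lemma~\ref{L:Rouq}(a) and~\eqref{E:iterate}.

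By (F1) we get $\Phi_{\bmu}\cdot G(\bmu^\circ)=uG(\bmu^\circ)$, so this vector is bar-invariant. Since $Y^0_j$ reduces to $X^0_j$ modulo $v$,
\[\Phi_{\bmu}\cdot G(\bmu^\circ)\equiv\prod_js_{\mu^0_j}[X^0_j]\cdot\ket{\bmu^\circ}=\ket\bmu\pmod{v\LL}.\]
These two properties characterize $G(\bmu)$.
\end{proof}

\begin{theorem}\label{T:Main}
If $\bmu$ is $e$-regular and lies in a Rouquier block, then $\pi_{\bmu}G(\bmu)=Q_{\bmu}$.
\end{theorem}

\begin{proof}
We use induction on $r$. Let $\rho$ be the $e$-core of $\mu^{(0)}$. No multipartition $\bla$ with $|\la^{(0)}|<|\rho|$ has multicore $\bar\bmu$, so Lemma~\ref{L:Core} gives
\[\pi_{\bmu}G(\bmu^\circ)=\pi_{\bmu}\bigl(\ket\rho\otimes G(\hat\bmu)\bigr).\]
If $r=1$, this is $1=Q_{\bmu^\circ}$. If $r>1$, the inductive hypothesis applies to $\hat\bmu$ by Lemma~\ref{L:Rouq}(b). The alphabets $Y^k_i$ with $k\ge1$ are exactly those attached to $\hat\bmu$, so we again obtain $Q_{\bmu^\circ}$. By Lemma~\ref{L:Rouq}(c) and Proposition~\ref{P:Factor},
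\[\pi_{\bmu}G(\bmu)=\Phi_{\bmu}\,\pi_{\bmu}G(\bmu^\circ)=\Phi_{\bmu}Q_{\bmu^\circ}=Q_{\bmu}.\qedhere\]
\end{proof}

By Lemmas~\ref{L:Rouq}(c) and~\ref{L:Expand}, comparing coefficients of $s_{\bla}$ in Theorem~\ref{T:Main} proves Theorem~\ref{T:A}. Theorem~\ref{T:B} follows by (H1).

\subsection{Characteristic $p$}\label{SS:p}

The following lemma allows us to work entirely with Kleshchev multipartitions.

\begin{lemma}\label{L:Kl}
\begin{enumerate}
\item[(a)] If $r>1$ and $\bmu$ is Kleshchev, then so are $\mu^{(0)}$ and $\hat\bmu$.
\item[(b)] Let $\bmu$ lie in a Rouquier block, with $\mu^0_0=\emp$. Then $\bmu$ is Kleshchev if and only if $\bmu^\circ$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $G(\bmu)\in\MM^{(a_0)}\otimes\MM^{\hat\mc}$. Take the coefficient of $\ket{\hat\bmu}$ or of $\ket{\mu^{(0)}}$ and apply~\eqref{E:Kl}.

(b) Let $u$ be as in Proposition~\ref{P:Factor}. If $G(\bmu^\circ)\in\MM$, then $G(\bmu)=uG(\bmu^\circ)\in\MM$.

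Conversely, suppose $G(\bmu)\in\MM$. On each weight space, the transpose of $f_i$ with respect to the standard basis acts as a power of $v$ times the generator $e_i$; see the formulas in~\cite[Section~2.3]{Fayers}. So the transpose $u^{\mathsf t}$ preserves $\MM$. The vector $u^{\mathsf t}G(\bmu)$ is supported on the block of $\bmu^\circ$. For $\btau$ in that block, the coefficient of $\ket\btau$ in it lies in $\Z[v]$ and is congruent modulo $v$ to the coefficient of $\ket\bmu$ in $\prod_js_{\mu^0_j}[X^0_j]\cdot\ket\btau$. This is $1$ if $\btau=\bmu^\circ$ and $0$ otherwise. Hence $\bmu^\circ$ is Kleshchev by~\eqref{E:Kl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By (H1) and Theorem~\ref{T:A}, the difference $[S^{\bla}:D^{\bmu}]_v-g_{\bla\bmu}(v)$ has non-negative coefficients. It is therefore enough to show that it vanishes at $v=1$. We set $v=1$ from now on and prove that $\pi_{\bmu}P(\bmu)=Q_{\bmu}$ by induction on $r$. For $r=1$ this follows from (H5) and Theorem~\ref{T:Main}.

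Let $r>1$, and let $\rho$ be the $e$-core of $\mu^{(0)}$. Let $\Sigma$ be the set of partitions $\sigma$ with core $\rho$ whose runner $j$ displays a partition of size $|\mu^0_j|$ for each $j$. For $\sigma\in\Sigma$, write $\bmu_\sigma=(\sigma,\hat\bmu)$. Then $\bmu_\sigma\approx\bmu$ and $(\bmu_\sigma)^\circ=\bmu^\circ$. By Lemmas~\ref{L:Rouq}(c) and~\ref{L:Kl}, all of $\bmu^\circ$, $\bmu_\sigma$, $\sigma$ and $\hat\bmu$ are Kleshchev. By (H4),
\begin{equation}\label{E:Pcore}
P(\bmu^\circ)\equiv\ket\rho\otimes P(\hat\bmu)\pmod{\F_{<|\rho|}},
\end{equation}
so $\pi_{\bmu}P(\bmu^\circ)=Q_{\bmu^\circ}$ by Lemma~\ref{L:Rouq}(b) and the inductive hypothesis.

Put $F=\prod_{j=1}^{e-1}(f^{(1,j)})^{|\mu^0_j|}$. Every Schur function of degree $t$ occurs in $s_{(1)}^t$ with a positive coefficient. So by Lemma~\ref{L:Rouq}(a) and~\eqref{E:iterate}, there are integers $n_\sigma>0$ such that $F$ acts on the block of $\bmu^\circ$ as multiplication by $\sum_{\sigma\in\Sigma}n_\sigma\Phi_{\bmu_\sigma}$. In particular,
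\begin{equation}\label{E:upper}
\pi_{\bmu}\bigl(FP(\bmu^\circ)\bigr)=\sum_\sigma n_\sigma Q_{\bmu_\sigma}.
\end{equation}
The same calculation at level one, with Proposition~\ref{P:Factor} and (H5), gives $F\ket\rho=\sum_\sigma n_\sigma G(\sigma)=\sum_\sigma n_\sigma P(\sigma)$. Hence, by~\eqref{E:top}, \eqref{E:Pcore} and (H4),
\[FP(\bmu^\circ)\equiv\sum_\sigma n_\sigma P(\sigma)\otimes P(\hat\bmu)\equiv\sum_\sigma n_\sigma P(\bmu_\sigma)\pmod{\F_{<|\mu^{(0)}|}}.\]

By (H3), $FP(\bmu^\circ)$ is an $\N$-linear combination of vectors $P(\btau)$. By (H2), those with $|\tau^{(0)}|<|\mu^{(0)}|$ lie in $\F_{<|\mu^{(0)}|}$, and the others are linearly independent modulo this subspace. So $P(\bmu_\sigma)$ occurs exactly $n_\sigma$ times. Comparing coefficients of each $s_{\bla}$ and using~\eqref{E:upper}, we obtain
\[\sum_\sigma n_\sigma\,\pi_{\bmu}P(\bmu_\sigma)\le\sum_\sigma n_\sigma Q_{\bmu_\sigma}.\]
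On the other hand, $\pi_{\bmu}P(\bmu_\sigma)\ge Q_{\bmu_\sigma}$ for every $\sigma$, by (H1) and Theorem~\ref{T:Main}. Equality therefore holds for every $\sigma$, and in particular for $\sigma=\mu^{(0)}$.
\end{proof}

\subsection{Open questions}\label{SS:Open}

Proposition~\ref{P:Factor} concerns the whole vector $G(\bmu)$, including the terms whose multicore differs from that of $\bmu$. A formula for those terms would need control of the part of $G(\bmu^\circ)$ lying in $\F_{<|\rho|}$, which Lemma~\ref{L:Core} discards.

Lyle asks in~\cite{L2} for a non-recursive description of the Kleshchev multipartitions in a Rouquier block. Lemma~\ref{L:Kl}(b) shows that, for $e$-regular $\bmu$, the answer does not depend on the partitions $\mu^0_j$. She also conjectures a formula for the cyclotomic $q$-Schur algebra when $\bmu$ is not $e$-regular. We have not treated that case. To do so by the present method, one would need a bar-invariant operator acting as multiplication by $s_{(1^m)}[Y^0_0]$.

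\end{document}
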